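\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title{Hodge Theory and Derived Categories of Singular Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\A{\mathcal A}
\newcommand\C{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\I{\mathcal I}
\newcommand\M{\mathcal M}
\newcommand\OO{\mathcal O}
\renewcommand\P{\mathbb P}
\newcommand\cP{\mathcal P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\Z{\mathbb Z}
\newcommand\Knum{K_{\rm num}}
\newcommand\sHom{\mathcal Hom}
\newcommand\sExt{\mathcal Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\MF{MF}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\ch{ch}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
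\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The Kuznetsov component of a smooth cubic fourfold is the derived category of a K3 surface exactly when the cubic has a Hodge class with one of Hassett's admissible discriminants. Addington and Thomas proved this generically, and Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari for all smooth cubics.

We extend the theorem to singular cubics, defining Hodge classes by the vanishing of a period and allowing the K3 surface to be singular. The criterion holds for every cubic with isolated singularities, of whatever type, and for every $\Q$-factorial cubic with a one-dimensional singular locus. It is necessary for every reduced cubic.
\end{abstract}

\maketitle

\section{Introduction}
A K3 surface can be attached to a smooth cubic fourfold in two senses, one Hodge-theoretic and one categorical, and the two are now known to agree. In this paper we compare them on singular cubics. Let $X=\{f=0\}\subset\P^5$ be a reduced complex cubic hypersurface, with hyperplane class $h$.

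\subsection*{Hodge theory}
A class $T\in H^4(X,\Z)$ has a coboundary
\[ \gamma_T\in H^5_c(\P^5\setminus X,\Z)\cong H_5(\P^5\setminus X,\Z). \]
Put $\Omega=\sum(-1)^ix_i\,dx_0\dotsm\widehat{dx_i}\dotsm dx_5$. We call $T$ a \emph{Hodge class} if
\[ \int_{\gamma_T}\frac{\Omega}{f^2}=0. \]
For smooth $X$ the residue of $\Omega/f^2$ spans $H^{3,1}(X)$ \cite{Gr}, so this is the usual notion. The \emph{discriminant} of $T$ is $d=3T^2-(h^2.T)^2$. Hassett \cite{Ha} showed that the smooth cubics with a Hodge class of discriminant $d$, with $\langle h^2,T\rangle$ primitive, form an irreducible divisor $\cC_d$ in moduli whenever there are any. Their Hodge structures are associated to polarised K3 surfaces of degree $d$ precisely when
\begin{equation}\label{num}\tag{$**$}
4\nmid d,\qquad 9\nmid d,\qquad p\nmid d\ \text{ for all odd primes }p\equiv2\!\!\pmod 3.
\end{equation}

\subsection*{Derived category}
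Whatever the singularities of $X$, its bounded derived category has a semi-orthogonal decomposition
\[ D(X)=\langle\A_X,\OO_X,\OO_X(1),\OO_X(2)\rangle. \]
We say that the Kuznetsov component $\A_X$ \cite{Ku} is \emph{geometric} if it is equivalent to $D(S)$ for a reduced projective surface $S$.

For smooth $X$, Addington and Thomas \cite[Thm.~1.1]{AT} proved that $\A_X$ can be geometric only on the divisors $\cC_d$ satisfying \eqref{num}, and that it is geometric on a dense Zariski open subset of each. Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite[Cor.~29.7]{BLMNPS} showed that this subset is all of $\cC_d$.

For a cubic with one node \cite[Thm.~5.2]{Ku} or one cusp \cite{Fi}, the derived category of a smooth sextic K3 surface is a categorical resolution of $\A_X$. These results need no Hodge class, and they do not decide whether $\A_X$ itself is geometric.

\subsection{Our results}
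We consider the condition
\begin{equation}\label{hyp}\tag{$\dagger$}
\dim\Sing X\le1\quad\text{and}\quad X\text{ is $\Q$-factorial}.
\end{equation}
Every cubic fourfold with isolated singularities satisfies it, being factorial by \cite[Exp.~XI]{SGA2}.

\begin{thm}\label{MAIN}
Let $X$ be a cubic fourfold satisfying \eqref{hyp}, for instance any cubic with isolated singularities. The following are equivalent:
\begin{enumerate}
\item $\A_X$ is geometric;
\item the Grothendieck group of perfect complexes in $\A_X$, with its Euler pairing, contains the hyperbolic plane $U=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$;
\item $X$ has a Hodge class whose discriminant satisfies \eqref{num}.
\end{enumerate}
If the class $T$ in (3) has discriminant $d$ and $\langle h^2,T\rangle$ is primitive, then $\A_X\cong D(S)$ for an integral, local complete intersection surface $S$ with an ample line bundle of degree $d$ and with
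\[ \omega_S\cong\OO_S,\qquad H^1(\OO_S)=0,\qquad\dim\Sing S\le\dim\Sing X. \]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every reduced cubic.
\end{thm}

In particular $S$ is normal when $X$ has isolated singularities. The equivalence identifies the singularity categories of $S$ and $X$, so $S$ is singular whenever $X$ is. We do not assume that $X$ is GIT semistable or that its local monodromy is finite. We have not been able to prove $(3)\Rightarrow(1)$ without \eqref{hyp}; see Section \ref{outlook}.

Condition (3) cannot be replaced by asking that $X$ lie in the closure of some $\cC_d$ satisfying \eqref{num}. That closure is cut out by an $SL_6$-invariant polynomial, so it contains the cone over any smooth cubic threefold. Such a cone has an isolated singularity and $b_4=1$, so its Kuznetsov component is not geometric. The correct relation with $\cC_d$ is the following.

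\begin{thm}\label{LOCUS}
Let $X=\{f=0\}$ be a reduced cubic fourfold and $T$ a Hodge class of discriminant $d\ne0$. The cubic forms near $f$ for which $T$ remains a Hodge class form a smooth hypersurface $\Delta_T$, and the family of cubics over $\Delta_T$ has smooth total space. In particular its general member is smooth, and $d>0$.
\end{thm}

\subsection{Strategy}
In Section \ref{hodge} we express the intersection pairing in terms of periods and the Hessian of $f$. The formula is polynomial in $f$, so it survives on singular cubics, and it gives Theorem \ref{LOCUS}. In Section \ref{lattice} we deduce the easy direction of Theorem \ref{MAIN} from the lattice theory of \cite{AT}. We also choose the class $v$ that will play the role of a point of $S$.

The surface $S$ is a limit of moduli spaces of stable objects of class $v$. We use stability conditions of Gepner type, conjectured by Toda \cite{To} and recently constructed for smooth cubics by Wu \cite{Wu} and by Aravena, Liu and Tevelev \cite{ALT}. In Section \ref{stability} we follow the method of \cite{Wu}, which realises a cubic as a linear section of a Fermat cubic, and put it in a form suited to singular families. Section \ref{nonempty} shows that the moduli spaces are non-empty. Section \ref{families} assembles them into a fourfold $\M$, proper over a surface in $\Delta_T$.

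In Section \ref{equivalence} we show that the universal complex gives an equivalence, by the method of Bridgeland--Maciocia \cite{BrM} and Bridgeland--King--Reid \cite{BKR}. That method normally needs a bound on the dimension of the fibres of $\M$, which we do not have in advance. We replace it by the negativity of exceptional curves on a surface.

\subsection*{Notation}
Functors are derived, and equivalences are exact and $\C$-linear. We write $V$ for the space of cubic forms in $x_0,\dots,x_5$, and $X_g$ for the cubic defined by $g\in V$. To \emph{shrink} a pointed variety $(B,0)$ is to replace it by a connected affine \'etale neighbourhood of $0$.

\section{Hodge classes on a singular cubic}\label{hodge}

\subsection{Specialisation}
Fix a regular neighbourhood of $X$ in $\P^5$, and a ball $\Delta\subset V$ about $f$ such that it contains $X_g$ for all $g\in\Delta$. Classes in the cohomology or topological K-theory of $X$ extend uniquely to the neighbourhood, and so restrict to $X_g$. We write $T\mapsto T_g$. This preserves $h$ and intersection numbers. By Riemann--Roch it also preserves the Euler pairing of perfect complexes. A cycle outside the neighbourhood that represents $\gamma_T$ represents every $\gamma_{T_g}$.

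By \cite[Thm.~1.2]{MPT}, the vanishing cohomology of a reduced hypersurface in $\P^5$ is zero below degree $4$ and free in degree $4$. So for smooth $X_g$,
\begin{equation}\label{inj}
H^4(X,\Z)\longrightarrow H^4(X_g,\Z)\quad\text{is injective with primitive image.}
\end{equation}

\subsection{Periods and the Hessian}
Let $0\ne g\in V$, and let $\gamma$ be a $5$-cycle in $\P^5\setminus X_g$ with complex coefficients. Define a linear functional $I_\gamma$ on $\C[x_0,\dots,x_5]$ by
\[ I_\gamma(a)=(k+1)!\int_\gamma\frac{a\,\Omega}{g^{k+2}}\qquad\text{for $a$ homogeneous of degree $3k$}, \]
and by zero in degrees not divisible by $3$. Griffiths' reduction of pole order, and differentiation of $g$ in a direction $\dot g$, give
\begin{equation}\label{parts}
I_\gamma(a\,\partial_ig)=I_\gamma(\partial_ia),\qquad\dot I_\gamma(a)=-I_\gamma(\dot g\,a).
\end{equation}
Let $H_g=\det(\partial_i\partial_jg)$, a form of degree $6$. Take a second set of variables $y$, and set
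\[ \beta_g(\gamma,\gamma')=(I_\gamma\otimes I_{\gamma'})\big(H_g(x-y)\big), \]
where $I_\gamma$ acts on $x$ and $I_{\gamma'}$ on $y$. Up to signs and a constant, $H_g(x-y)$ is the Bezoutian of the partial derivatives of $g$. Thus the next result is a version of the classical description of cup product by the residue pairing \cite{CG}, in a form that does not involve dividing by the discriminant of $g$.

\begin{prop}\label{hess}
There is a constant $c\ne0$ such that $\beta_f(\gamma_T,\gamma_T)=c\,d$ for every reduced cubic $X=\{f=0\}$ and every $T\in H^4(X,\Z)$ of discriminant $d$.
\end{prop}

\begin{proof}
We first show that $\beta_g(\gamma,\gamma')$ is locally constant in $g$, whether or not $X_g$ is smooth. Put $J=I_\gamma\otimes I_{\gamma'}$, $s=x-y$, $t=x+y$, and
\[ \Gamma=g(x)+g(y)=\tfrac14\Big(g(t)+\sum_jt_j\,\partial_jg(s)\Big). \]
By \eqref{parts} we have $J(a\,\partial\Gamma/\partial s_i)=J(\partial a/\partial s_i)$ and $\dot J(a)=-J(\dot\Gamma a)$ for all polynomials $a(s,t)$.

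Let $H=H_g(s)$, and let $C^{ij}(s)$ be the cofactors of the Hessian matrix. Then $\frac14t_jH=\sum_iC^{ij}\,\partial\Gamma/\partial s_i$. As for the cofactors of any Jacobian matrix, $\sum_i\partial C^{ij}/\partial s_i=0$. Therefore
\[ J\big(\tfrac14t_j\,aH\big)=J\Big(\sum_iC^{ij}\,\partial a/\partial s_i\Big). \]
Now $\dot\Gamma=\frac14\sum_jt_ja_j$, where $a_j=\partial_j\dot g(s)+\frac13\partial_j\dot g(t)$. Hence
\[ J(\dot\Gamma H)=J\Big(\sum_{i,j}C^{ij}\,\partial_i\partial_j\dot g(s)\Big)=J(\dot H), \]
and the derivative $J(\dot H)-J(\dot\Gamma H)$ of $J(H)$ vanishes.

For smooth $X_g$ it follows that $\beta_g$ is a monodromy-invariant bilinear form on $H_5(\P^5\setminus X_g,\C)\cong H^4_{\rm prim}(X_g,\C)$. This representation is irreducible, so $\beta_g$ is a fixed multiple of the intersection form.

To see that the multiple is non-zero, recall from \cite{Gr} that the quotient of $H^5(\P^5\setminus X_g,\C)$ by the forms with poles of order $\le3$ is the degree $6$ part of the Jacobian ring, which is spanned by $H_g$. So there is a $\gamma$ such that $I_\gamma$ vanishes in degrees $<6$ and $I_\gamma(H_g)\ne0$. There is also a $\gamma'$ with $I_{\gamma'}(1)\ne0$. Then $\beta_g(\gamma,\gamma')=I_\gamma(H_g)I_{\gamma'}(1)\ne0$.

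Finally, the primitive part of $T_g$ has square $d/3$. This proves the formula for smooth $X_g$, and local constancy gives it for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCUS}]
Write $I=I_{\gamma_T}$ at $g=f$. The locus $\Delta_T$ is the zero set of the holomorphic function $g\mapsto\int_{\gamma_T}\Omega/g^2$, whose differential at $f$ is $-I|_V$. Since $I(1)=0$, only the part of $H_f(x-y)$ of bidegree $(3,3)$ contributes to $\beta_f(\gamma_T,\gamma_T)=cd\ne0$. So $I|_V\ne0$, and $\Delta_T$ is smooth at $f$.

Suppose that every form in the tangent space $\ker(I|_V)$ vanishes at a singular point $[p]$ of $X$. Then $I|_V$ is a multiple of evaluation at $p$. So $cd$ is a multiple of the coefficient of $a^3b^3$ in
\[ H_f(ap-bp)=(a-b)^6H_f(p). \]
But the Hessian matrix at $p$ annihilates $p$ by Euler's formula, so $H_f(p)=0$. This is a contradiction, and therefore
\begin{equation}\label{bpf}
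\text{the linear system $T_f\Delta_T\subset V$ has no base point on $\Sing X$.}
\end{equation}
This says that the total space over $\Delta_T$ is smooth along $X$, hence smooth if $\Delta$ is small. By Sard's theorem the general $X_g$ with $g\in\Delta_T$ is smooth. The Hodge--Riemann relations on it give $d>0$.
\end{proof}

\subsection{Chern classes}

\begin{lem}\label{chern}
If $E$ is a perfect complex on $X$ then $c_2(E)$ is a Hodge class.
\end{lem}

\begin{proof}
Let $\I$ be the ideal sheaf of $X$. The form $\Omega/f^2$ identifies $\I^2$ with $\omega_{\P^5}$. Up to a constant, the period of $T$ is therefore its image under
\[ H^4(X,\C)\longrightarrow H^4(\OO_{\P^5}/\I^2)\longrightarrow H^5(\I^2)\cong\C. \]
Since $X$ is projective, $c_2(E)$ is pulled back along a morphism $\varphi\colon X\to Y$ to a product of Grassmannians. Let $\mathcal J$ be the ideal of the graph of $\varphi$ in $\P^5\times Y$. There are maps of truncated de Rham complexes
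\[ \big[\OO/\I^2\to\Omega^1_{\P^5}|_X\big]\longrightarrow\big[\OO/\mathcal J^2\to\Omega^1_{\P^5\times Y}|_X\big]\longleftarrow\varphi^{-1}\big[\OO_Y\to\Omega^1_Y\big], \]
compatible with the inclusions of the constants. Locally $\mathcal J=(f,t_1,\dots,t_r)$ for coordinates $t_k$ along the fibres of $\P^5\times Y\to\P^5$. So the first map is injective, with acyclic cokernel $\bigoplus\OO_Xt_k\to\bigoplus\OO_Xdt_k$. It follows that $H^4(Y,\C)\to H^4(\OO/\I^2)$ factors through $\mathbb H^4(Y,\OO_Y\to\Omega^1_Y)$, which is zero.
\end{proof}

\section{The numerical condition}\label{lattice}

Fix a smooth cubic $X_g$. Let $\widetilde H=K_{\rm top}(\A_{X_g})$ be its Mukai lattice, with the pairing $(\ ,\ )=-\chi$. We recall the following from \cite[\S2]{AT}, where the opposite sign is used.

The lattice $\widetilde H$ is even and unimodular of signature $(4,20)$. The projections to $\A_{X_g}$ of $\OO_L(1)$ and $\OO_L(2)$, for a line $L$, span a root lattice $A_2$. Its orthogonal is $H^4_{\rm prim}(X_g,\Z)$ with the sign of the form reversed. The second Chern class gives an isomorphism
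\[ \widetilde H/A_2\ \cong\ H^4(X_g,\Z)/\Z h^2. \]
So sublattices containing $A_2$ correspond to sublattices containing $h^2$. This correspondence preserves primitivity and $\lvert\disc\rvert$, and it takes $\Knum(\A_{X_g})$ to the lattice of Hodge classes.

\begin{lem}\label{lat}
Let $N\subset\widetilde H$ be a primitive sublattice containing $A_2$, with $N\cap A_2^\perp$ negative definite.
\begin{enumerate}
\item[(a)] If $N$ contains $U$, then it has a primitive sublattice of rank $3$ containing $A_2$ whose discriminant satisfies \eqref{num}.
\item[(b)] If $N$ has rank $3$ and $d=\lvert\disc N\rvert$ satisfies \eqref{num}, then there are $v\in N$ and $u,w\in A_2$ with
\[ v^2=0,\qquad\chi(w,v)=1,\qquad(u,v)=0,\qquad u^2=d. \]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the implication $(2)\Rightarrow(1)$ of \cite[Thm.~3.1]{AT}, whose proof uses only the stated properties of $N$.

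For (b), note that $d$ is even, because $N$ is even of odd rank. By \eqref{num}, $d/2$ is then the norm of a primitive Eisenstein integer. The dual lattice $A_2^*$ is the ring of Eisenstein integers with the form $\frac23|\cdot|^2$, so it has a primitive vector $a$ with $a^2=d/3$. An element of $A_2^*$ lies in $A_2$ if and only if its square is an integer.

Let $t$ generate $N\cap A_2^\perp$. The index of $A_2\oplus\Z t$ in $N$ is $1$ or $3$. If it is $1$ then $t^2=-d/3$, so $a\in A_2$, and we take $v=a+t$. If it is $3$ then $t^2=-3d$, and $N$ contains $a_0+t/3$ for some $a_0\in A_2^*\setminus A_2$. Since $a_0^2-d/3$ is an integer, $a\notin A_2$. So one of $\pm a+t/3$ lies in $N$, and we take it as $v$.

In both cases $v^2=0$, and $v$ projects to a primitive vector of $A_2^*$. This gives $w$. A generator $u$ of $a^\perp\cap A_2$ has $u^2=3a^2=d$.
\end{proof}

The point of (b) is that $w$ lies in $A_2$. It is therefore represented by sheaves on a line, and these make sense on a singular cubic too.

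\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem \ref{MAIN}]
Let $X$ be any reduced cubic, and fix $g\in\Delta$ with $X_g$ smooth. Perfect complexes in $\A_X$ specialise to classes in $\widetilde H$, so their Euler pairing is symmetric and even.

In both $D(S)$ and $\A_X$, an object $E$ is perfect if and only if $\Ext^*(E,E')$ is finite-dimensional for every object $E'$. (For $\A_X$ we use that $X$ is Gorenstein, so that $\Ext^*(E,\OO_X(i))$ is always finite-dimensional.) So an equivalence $D(S)\cong\A_X$ preserves perfect complexes. If $s\in S$ is a smooth point then $\chi(\OO_s,\OO_s)=0$ and $\chi(\OO_S,\OO_s)=1$. Hence $\OO_s$ and $\OO_S$ span a copy of $U$, which gives (2).

Now assume (2). Let $\Lambda\subset\widetilde H$ correspond to the lattice of Hodge classes of $X$. It is primitive by \eqref{inj}, and it contains $U$ by Lemma \ref{chern}. By Theorem \ref{LOCUS}, $\Lambda\cap A_2^\perp$ is negative semi-definite; let $\Lambda_0$ be its radical. The image of $A_2$ in $\Lambda/\Lambda_0$ is primitive, since $\disc A_2=3$. So we can write $\Lambda=N\oplus\Lambda_0$ with $A_2\subset N$. Then $N\cong\Lambda/\Lambda_0$ contains $U$, and Lemma \ref{lat}(a) gives (3).
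\end{proof}

\begin{rmk*}
Condition (3) does occur for cubics with non-simple singularities. The cubic
\[ f=x_0^3+x_1^3+x_2^3+x_3^3+x_4^3+x_3x_4x_5 \]
has one singular point, of type $\widetilde E_6$. Let $\mu_3$ scale $x_0,x_1,x_2$; it fixes $\Omega/f^2$. The non-invariant part of $H^4$ has rank $18$ on the smoothing $f+tx_5^3$, where it is of type $(2,2)$, and rank $6$ on the Milnor fibre. So $X$ has a definite lattice of primitive Hodge classes of rank $12$. The corresponding $N\subset\widetilde H$ has rank $14$ and corank $10$, so it contains $U$ by \cite[Cor.~1.13.5]{Ni}. Lemma \ref{lat}(a) now gives (3).
\end{rmk*}

\section{Stability}\label{stability}

\subsection{Matrix factorisations}
Let $R$ be a $\C$-algebra. Consider a polynomial ring over $R$ on variables of positive even degree, and an element $W$ of degree $6$. A \emph{matrix factorisation} of $W$ is a graded free module $E$ of finite rank with an endomorphism $\delta$ of degree $3$ such that $\delta^2=W$. The graded module $\sHom(E,E')$ then has a differential of degree $3$, and we denote its cohomology by $H^k(E,E')$. The groups $H^0$ are the morphisms of a triangulated category $\MF_R(W)$. We omit $R$ when it is $\C$. The shift of grading $\tau$ satisfies
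\[ H^k(E,E')=\Hom(E,\tau^kE'),\qquad\tau^3=[1]. \]

Let $W$ be a cubic form in variables $y_1,\dots,y_n$ of degree $2$, with $n\ge3$. Then $\MF(W)$ is the usual category of graded matrix factorisations, and $\tau^2$ is the usual twist. By Orlov \cite{Or} it is equivalent to the Kuznetsov component of $\{W=0\}$, whatever the singularities.

Let $K$ be the Koszul factorisation corresponding to the residue field. We use the following standard facts; see \cite[\S4]{Dy}. The dg module $\sHom(K,E)$ is quasi-isomorphic to a shift of $E/(y)E$. In particular $H^*(K,E)\ne0$ for $E\ne0$, and $H^k(K,K)\cong\Lambda^k\C^n$. If $\{W=0\}$ is smooth then the objects $\tau^kK$ split-generate $\MF(W)$.

The $\tau^kK$ are indecomposable, and consecutive ones have non-zero morphisms between them. So in any completely orthogonal decomposition they all lie in one factor, and the other factor is zero. Thus, for every cubic form $W\neq0$,
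\begin{equation}\label{indec}
\MF(W)\text{ is indecomposable.}
\end{equation}

We call a stability condition $\sigma=(Z,\cP)$ on $\MF(W)$ \emph{Gepner} if $Z$ has discrete image and
\[ Z\circ\tau=e^{\pi i/3}Z,\qquad\tau\cP(\phi)=\cP(\phi+\tfrac13). \]
The \emph{mass} $m(E)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $E$.

\begin{lem}\label{mass}
Suppose that $\{W=0\}$ is smooth and $\sigma$ is Gepner. For every object $A$ there is a constant $c_A$ such that
\begin{equation}\label{masshom}
\dim\Ext^*(A,E)\le c_A\,m(E)\quad\text{for all }E.
\end{equation}
\end{lem}

\begin{proof}
It suffices to bound $\dim H^*(K,E)$. Let $C$ be the Koszul complex of $y_1,\dots,y_n$. Then $\sHom(K,E)$ is homotopy equivalent to a sum of $\dim H^*(K,E)$ shifts of $C$. Since $\tau$ preserves mass, the isomorphism $\sHom(K,E)\otimes K\cong\sHom(K,K)\otimes E$ gives
\[ \dim H^*(K,E)\cdot m(C\otimes K)=2^n\,m(C\otimes E). \]
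Here $C\otimes K\ne0$. The object $C\otimes E$ is an iterated cone of $2^n$ shifts of $E$, and mass is subadditive in exact triangles \cite{Ik}. So $m(C\otimes E)\le2^nm(E)$.
\end{proof}

If $Z$ is numerical then \eqref{masshom} gives the support property with respect to the whole numerical Grothendieck group, since it bounds $|\chi(A,E)|$ by $c_A|Z(E)|$ for semistable $E$ (compare \cite{Ch}). The bound persists under small deformations of $\sigma$, which change masses by bounded factors. It also gives moduli spaces:

\begin{thm}[Halpern-Leistner--Robotis \cite{HLR}]\label{HLR}
Let $\sigma$ be a stability condition satisfying \eqref{masshom} on a smooth and proper dg category over $\C$. The semistable objects of a fixed class and phase form an open substack of finite type in the moduli stack of objects, and it has a proper good moduli space.
\end{thm}

\subsection{The Fermat cubic}
Let $F=y_1^3+\dots+y_{3r}^3$ and $\F=\MF(F)$. The following is known \cite{Wu,ALT}; we recall the construction.

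\begin{prop}\label{fermat}
The category $\F$ has a numerical Gepner stability condition.
\end{prop}

\begin{proof}
For $r=1$ we have $\F\cong D(C)$, with $C$ an elliptic curve. As $\tau^3=[1]$, the functor $\tau$ has a fixed point on the upper half plane $\operatorname{Stab}(C)/\C$. This gives a central charge $Z_1=-\deg+z\operatorname{rank}$, with $\operatorname{Im}z>0$, such that $Z_1\circ\tau=e^{\pi i/3}Z_1$.

By \cite{Liu} and \cite[Prop.~4.5]{LLL}, there is a stability condition on $D(C^r)$ with central charge $-\int e^{-zH}\ch=\pm Z_1^{\otimes r}$, where $H$ is the product principal polarisation. Its image is discrete. Let $\tau_i$ be $\tau$ acting on the $i$th factor; it multiplies the central charge by $e^{\pi i/3}$. By \cite[Thm.~1.1]{LMPSZ}, a numerical stability condition on $C^r$ is determined by its central charge and the phase of the skyscraper sheaves, which are always stable. So $\tau_i\cP(\phi)=\cP(\phi+\frac13+2k)$ for some integer $k$, and $\tau_i^3=[1]$ forces $k=0$.

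By the Thom--Sebastiani theorem of \cite{BFK}, $D(C^r)$ is the category of matrix factorisations of $F$ graded by $\Z^r/\langle3e_i-3e_j\rangle$, with $\tau_i$ the shift by $e_i$. So $\F$ is the category of equivariant objects for the finite group generated by the $\tau_i\tau_j^{-1}$, and $\tau$ lifts $\tau_1$. This group preserves the stability condition, which therefore induces one on $\F$ \cite[Thm.~4.8]{PPZ}. The induced condition is numerical and Gepner.
\end{proof}

We fix this stability condition $\sigma=(Z,\cP)$, with $r=56=\dim V$.

\subsection{Linear sections}\label{sections}
Let $\X\to B$ be a family of cubic fourfolds over a smooth affine pointed variety, with equations $f_b$. Choose a basis of $V$ consisting of cubes of linear forms. Write each coefficient of $f_b$ in this basis as a sum of three functions not vanishing at $0$. After shrinking $B$ these functions are cubes, and $f_b$ becomes the restriction of $F$ to a varying $6$-dimensional subspace of $\C^{168}$. Shrinking again, there are $\OO(B)$-linear coordinates $(x_i,l_j)$ on $\C^{168}$ in which
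\[ F=f_b(x)+\sum_jl_j\,q_j(x,l). \]
Introduce variables $z_j$ of degree $4$, and put
\[ G=F+\sum_jz_jl_j=f_b(x)+\sum_j(z_j+q_j)\,l_j. \]
For a finitely generated $\OO(B)$-algebra $R$ we have two functors
\[ \MF_R(F)\xleftarrow{\ \rho\ }\MF_R(G)\xrightarrow{\ \Theta\ }D(\X_R). \]
The functor $\rho$ sets $z=0$.

To define $\Theta(P)$, regard $E=P/(z+q)P$ as a factorisation of $f_b$ over $R[x]$. On $\X_R$ it unrolls into an exact complex whose terms are sums of line bundles $\OO(i)$. The summands with $i\ge0$ form a subcomplex, and $\Theta(P)$ is the quotient. For $E$ of finite rank, this quotient is a bounded above complex of vector bundles with bounded cohomology on every fibre. Our $E$ has infinite rank, but $l_j=\partial G/\partial z_j$ acts on it null-homotopically, so up to homotopy it is a summand of the finite rank factorisation $E/(l)E$ \cite{DM}. Hence $\Theta(P)$ is perfect relative to $R$, and $\Theta$ commutes with base change.

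At a closed point $b$, the first step in this construction is the inverse of Kn\"orrer's equivalence \cite{Kn,Hi}, and the second is Orlov's equivalence \cite{Or,BS}. So
\[ \Theta\colon\MF(G_b)\xrightarrow{\ \sim\ }\A_{X_b}. \]
We use this to identify the two categories. The formula also shows that
\begin{equation}\label{rot}
[\tau^2P]\equiv[P\otimes\OO(1)]\pmod{[\OO_{X_b}]}\qquad\text{in }K_0(D(X_b)).
\end{equation}

The next lemma is a graded form of the construction of higher homotopies in \cite[\S7]{Ei}.

\begin{lem}\label{lift}
\textup{(a)} Let $P,P'\in\MF_R(G)$. If $H^k(\rho P,\rho P')=0$ for all $k<0$, then $H^k(P,P')\to H^k(\rho P,\rho P')$ is bijective for all $k\le0$.

\textup{(b)} Let $E\in\MF_R(F)$ have $H^k(E,E)=0$ for all $k<0$. Then $E$ is in the image of $\rho$ if and only if the classes $l_j\in H^2(E,E)$ vanish.
\end{lem}

\begin{proof}
(a) Filter $(z)\sHom(P,P')$ by powers of $(z)$. The filtration is finite in each degree, with quotients $z^\alpha\sHom(\rho P,\rho P')$ for $|\alpha|\ge1$. So this complex has no cohomology in degrees $<4$, and the long exact sequence gives the claim.

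(b) We seek $\delta=\sum z^\alpha\delta_\alpha$ with $\delta^2=G$, where $\delta_0$ is the differential of $E$. In order one, this equation says that the $l_j$ are null-homotopic. Suppose it is solved in orders less than $k$, where $k\ge2$. Since $\delta$ commutes with $\delta^2-G$, the coefficients of the error in order $k$ are cocycles in $\sHom(E,E)$. They have degree $6-4k<0$, so they are coboundaries, and we can choose the $\delta_\alpha$ with $|\alpha|=k$ to cancel them. The process ends because $\sHom(E,E)$ is bounded below.
\end{proof}

\begin{prop}\label{induce}
For each closed point $b\in B$, the pair $\sigma_b=(Z\circ\rho,\,\rho^{-1}\cP)$ is a Gepner stability condition on $\A_{X_b}$. The functor $\rho$ is fully faithful on semistable objects of a given phase, and $P$ is stable if and only if $\rho P$ is.
\end{prop}

\begin{proof}
By the Gepner property, $H^k(E,E')=0$ for $k<0$ whenever $E\in\cP(\ge\phi)$ and $E'\in\cP(\le\phi)$. So Lemma \ref{lift}(a) gives full faithfulness on each phase, the vanishing of morphisms from higher to lower phase, and the implication $\rho P=0\Rightarrow P=0$.

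Now take a triangle $E'\to\rho P\to E''$ with $E'\in\cP(\phi)$ and $E''\in\cP(\le\phi)$. Since $H^{-1}(E',E'')=0$, the map $H^2(E',E')\to H^2(E',\rho P)$ is injective. The $l_j$ vanish on $\rho P$, so they vanish on $E'$. By Lemma \ref{lift}(b) we have $E'=\rho P'$, and by (a) the map $E'\to\rho P$ lifts to $P'\to P$. So the whole triangle lifts. Applying this repeatedly lifts the Harder--Narasimhan filtration of $\rho P$. Applying it to subobjects in $\cP(\phi)$ gives the last assertion.
\end{proof}

\section{Non-emptiness}\label{nonempty}

Let $X$ satisfy \eqref{hyp}. Then $X$ is normal, and $\Pic X=\Z h$ by \cite[Exp.~XII]{SGA2}. By $\Q$-factoriality,
\begin{equation}\label{K0}
K_0(D(X))_\Q\text{ is spanned by $\OO_X$, $\OO_X(1)$ and sheaves of dimension $\le2$.}
\end{equation}
A general $\P^3$ cuts $X$ in a smooth cubic surface. Choose a line $L$ on this surface. It lies in the smooth locus of $X$, so $\OO_L$ is perfect. A class $w\in A_2$ is the projection of an integer combination of $\OO_L(1)$ and $\OO_L(2)$, and we use that combination to define $\chi(w,-)$ on $\A_X$.

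\begin{lem}\label{coprime}
Let $(Z,\cP)$ be a Gepner stability condition on $\A_X$. Then $Z$ and the Hilbert polynomial determine each other $\R$-linearly. If $P$ is semistable and $\chi(w,P)=1$ for some $w\in A_2$, then $P$ is stable.
\end{lem}

\begin{proof}
Let $K'\subset K_0(\A_X)$ consist of the classes with zero Hilbert polynomial. By \eqref{rot}, $\tau^2$ acts on $K'$ as tensoring by $\OO(1)$, hence unipotently. Since $Z\circ\tau^2=e^{2\pi i/3}Z$, we get $Z(K')=0$. Hilbert polynomials of objects of $\A_X$ have degree $\le4$ and vanish at $0,-1,-2$, so they span at most a plane. The image of $Z$ spans $\C$ over $\R$. This proves the first claim.

The number $\chi(\OO_L(j),E)$ depends only on the rank and degree of $E|_L$. These vanish when $E$ is a sheaf of dimension $\le2$. By \eqref{K0}, $\chi(w,-)$ therefore vanishes on $K'$, so it is a linear function of $Z$. A proper non-zero subobject $A$ of $P$ with the same phase would then have $0<\chi(w,A)<1$, which is impossible.
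\end{proof}

For smooth $X$, the classes with zero Hilbert polynomial are those orthogonal to $A_2$. So $Z$ is numerical, and its kernel in $\Knum(\A_X)_\R$ is negative definite.

\begin{prop}\label{exist}
Let $X$ be a smooth cubic with $\A_X\cong D(S)$ for a K3 surface $S$, and let $\sigma$ be a Gepner stability condition on $\A_X$. Suppose that $v\in\Knum(\A_X)$ has $v^2=0$ and $\chi(w,v)=1$ for some $w\in A_2$. Then the moduli space of $\sigma$-stable objects of class $v$ is a K3 surface.
\end{prop}

\begin{proof}
The main step is to place $\sigma$ in Bridgeland's distinguished component for some twisted K3 surface. By Lemma \ref{mass}, we can deform $\sigma$ to a nearby $\sigma'=(Z',\cP')$ for which linearly independent classes have $\R$-linearly independent central charges. It still satisfies \eqref{masshom}, and $\ker Z'$ is still negative definite.

We claim that some $\sigma'$-stable object has isotropic class. Recall Mukai's lemma \cite{Mu,HMS}: for a triangle $A\to E\to A'$ with $\Hom(A,A')=0$, and hence $\Ext^2(A',A)=0$, the sum $\Ext^1(A,A)\oplus\Ext^1(A',A')$ is a subquotient of $\Ext^1(E,E)$. So each Harder--Narasimhan factor $A$ of a skyscraper sheaf $\OO_s$ has $\dim\Ext^1(A,A)\le2$, and thus $[A]^2\le0$. The stable factors of $A$ have classes proportional to $[A]$, so they are spherical or isotropic. Spherical objects are rigid, so there are only countably many of them. But the classes $[\OO_s]\in K_0(S)$ form an uncountable set, by Mumford's theorem \cite{Mum}. This proves the claim.

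Among the isotropic classes of $\sigma'$-stable objects choose $v'$ with $|Z'(v')|$ minimal. Then every semistable object of class $v'$ is stable. By Theorem \ref{HLR} and Mukai's smoothness theorem, a connected component $S'$ of their moduli space is a smooth proper symplectic surface, hence projective. The twisted universal family gives an equivalence $D(S',\alpha)\cong\A_X$ by the usual criterion \cite{Ca}, and comparing Hochschild homology shows that $S'$ is a K3 surface.

On $D(S',\alpha)$ the skyscraper sheaves are $\sigma'$-stable of the same phase, and $\ker Z'$ is negative definite and contains no non-zero integral class. So $\sigma'$ lies in the distinguished component, by \cite[\S\S10--11]{Br} and \cite[\S3.1]{HMS}. Hence so does $\sigma$. The class $v$ is primitive, and by Lemma \ref{coprime} it has no strictly $\sigma$-semistable objects. The result now follows from \cite[\S\S6--7]{BM}.
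\end{proof}

\section{Construction of the families}\label{families}

From now on $X$ satisfies \eqref{hyp} and has a Hodge class $T$ whose discriminant $d$ satisfies \eqref{num}. Saturating $\langle h^2,T\rangle$ replaces $d$ by a divisor of $d$, so we may assume that this lattice is primitive. By \eqref{inj} it is also primitive on nearby smooth cubics.

\begin{prop}\label{base}
There is a family of cubics $\X\to B$ over a smooth affine surface, with smooth total space and with fibre $X$ over a point $0$, having the following properties. Over the open set $B^\circ$ of smooth fibres, $T$ extends to a flat family of Hodge classes. For very general $b$ the Hodge classes of $X_b$ are spanned by $h^2$ and $T$, and $\A_{X_b}$ is the derived category of a K3 surface.
\end{prop}

\begin{proof}
Let $V^\circ\subset V$ be the set of smooth cubics. The pairs $(g,T')$, where $g\in V^\circ$ and $T'$ is a Hodge class with the same degree and square as $T$, form an algebraic variety finite over $V^\circ$ \cite{CDK}. It is smooth by Theorem \ref{LOCUS}. The non-empty connected set $\Delta_T\cap V^\circ$ is an open subset of one component $\mathcal H^\circ$.

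Let $\mathcal H\to V$ be the normalisation of $V$ in $\mathcal H^\circ$, a finite morphism. By Riemann's extension theorem, $\Delta_T\to V$ lifts to $\mathcal H$. The lift is an injective map of normal spaces of the same dimension, so it is an open embedding. Let $0\in\mathcal H$ be the image of $f$.

The variety $\mathcal H^\circ$ dominates $\cC_d$, so its very general point has the last two properties by \cite[Thm.~1.1]{AT}. Take for $B$ a very general complete intersection surface in $\mathcal H$ through $0$. Its tangent plane is a general pencil in $T_f\Delta_T$. Since $\dim\Sing X\le1$, this pencil has no base point on $\Sing X$, by \eqref{bpf}. So $\X$ is smooth along $X$, and we shrink $B$.
\end{proof}

The sublattices of the Mukai lattices corresponding to $\langle h^2,T\rangle$ form a constant local system over $B^\circ$. Choose sections $u,v,w$ as in Lemma \ref{lat}(b).

The normal bundle of $L$ in $X$ is an extension of $\OO(1)^2$ by $\OO(-1)$, so it has no $H^1$. After shrinking $B$, the line therefore extends to a family of lines in the smooth loci of the fibres. Using it we represent $u$ and $w$ by perfect complexes $\tilde u$ and $\tilde w$ on $\X$. We also shrink so that Section \ref{sections} applies, $\omega_B$ is trivial, and $0$ is cut out by two functions.

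We regard objects on a fibre as objects on $\X$ by pushing forward. The two kinds of Ext group are related by the Koszul spectral sequence
\begin{equation}\label{ss}
\Ext^p_{X_b}(E,E')\otimes\Lambda^qT_bB\ \Longrightarrow\ \Ext^{p+q}_\X(E,E').
\end{equation}
In particular their lowest non-zero groups agree.

\begin{prop}\label{moduli}
After shrinking $B$, there is an integral $4$-dimensional algebraic space $\M$, proper and surjective over $B$, and an $\M$-perfect complex $P$ on $\M\times_B\X$, with the following properties.
\begin{enumerate}
\item[(a)] For $x$ in the fibre $M_b$, the objects $P_x$ lie in $\A_{X_b}$. They are $\sigma_b$-stable of the same phase and pairwise non-isomorphic.
\item[(b)] For $b\in B^\circ$ they have class $v$. For very general $b$, the fibre $M_b$ is the K3 surface of Proposition \ref{exist}.
\item[(c)] The Kodaira--Spencer maps $T_x\M\to\Ext^1_\X(P_x,P_x)$ are injective.
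\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak N$ be the stack of $\sigma$-semistable objects of $\F$ with a given central charge and phase. It has a proper good moduli space by Theorem \ref{HLR}.

A family of objects of $\F$ over a ring $R$ is, up to homotopy, a summand of an object of $\MF_R(F)$. Over a henselian local ring the idempotent lifts to the finite algebra of closed endomorphisms of degree zero. So \'etale locally the family is an object $E$ of $\MF_R(F)$.

The complex $\sHom(E,E)$ is bounded below and finite free over $R$ in each degree. For a semistable family its fibres are exact in negative degrees. So $H^k(E,E)=0$ for $k<0$, and the cokernel of $\sHom^{-1}\to\sHom^2$ is a vector bundle compatible with base change. The vanishing of the $l_j$ in this bundle defines a closed substack
\[ \mathfrak M\subset\mathfrak N\times B, \]
whose good moduli space is proper over $B$.

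By Lemma \ref{lift}, the universal family on $\mathfrak M$ lifts locally to $\MF(G)$, uniquely up to unique isomorphism. Applying $\Theta$ gives relatively perfect complexes with no negative self-Exts. These glue to a complex $P$ on $\mathfrak M\times_B\X$ \cite{Li}. The fibre of $\mathfrak M$ over $b$ parametrises the $\sigma_b$-semistable objects of the given charge and phase.

Over $B^\circ$ the objects of class $v$ form an open and closed substack. There are only countably many choices of charge and phase. By Proposition \ref{exist} we can therefore choose them so that this substack dominates $B$. Its general fibre is then irreducible, with a two-dimensional moduli space. Let $\mathfrak M'\subset\mathfrak M$ be the closure of its dominant component, with the reduced structure, and let $\M$ be the good moduli space of $\mathfrak M'$.

We have $\chi(\tilde w,P_x)=1$ at every point of $\mathfrak M'$. By Lemma \ref{coprime} and Proposition \ref{induce}, all points over $0$ are stable. The locus where the stabiliser has dimension $>1$ is closed, and its image in $B$ is closed and misses $0$. Remove this image. A strictly semistable object specialises to the sum of its stable factors, so all remaining points are stable. Thus $\mathfrak M'\to\M$ is a $\mathbb G_m$-gerbe. The line bundle $\det R\Hom(\tilde w,P)$ has weight one, so the gerbe is trivial, and a twist of $P$ descends to $\M$. This gives (a) and (b).

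For (c), take a first order family that is trivial as a family on $\X$. The maximal ideal of $b$ acts as zero on it, so the tangent vector is vertical. By \eqref{ss}, $\Ext^1_{X_b}(P_x,P_x)$ injects into $\Ext^1_\X(P_x,P_x)$. So the family is trivial in $\A_{X_b}$, and its image under $\rho$ is trivial in $\F$. Since $\mathfrak M'$ is a closed substack of $\mathfrak N\times B$, the tangent vector is zero.
\end{proof}

\section{The equivalence}\label{equivalence}

Let $\A\subset D(\X)$ be the right orthogonal to $\OO,\OO(1),\OO(2)$. It contains the pushforward of each $\A_{X_b}$.

\subsection{Orthogonality}

\begin{lem}\label{total}
\textup{(a)} If $E,E'\in\A$ have proper supports, then $\Ext^k_\X(E,E')\cong\Ext^{4-k}_\X(E',E)^*$.

\textup{(b)} If $E,E'\in D(\X)$ are supported on $X$, then $\chi_\X(E,E')=0$.
\end{lem}

\begin{proof}
(a) This is Kuznetsov's computation of the Serre functor. We have $\dim\X=6$ and $\omega_\X=\OO(-3)$. Let $j$ be the inclusion of $\X$ in $\P^5\times B$. By Beilinson's theorem, $j_*E'$ is generated by $\OO(-3),\OO(-2),\OO(-1)$. By Serre duality $\Ext^*(E,\OO_\X(-i))=0$ for $i=1,2,3$, so $\Ext^*(E,j^*j_*E')=0$. The triangle $j^*j_*E'\to E'\to E'(-3)[2]$ now gives
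\[ \Ext^k(E,E')\cong\Ext^{k+2}(E,E'\otimes\omega_\X)\cong\Ext^{4-k}(E',E)^*. \]

(b) By d\'evissage it is enough to treat the generators in \eqref{K0}. The sheaves $\OO_X(k)$ have class zero in $K_0(\X)$, by the Koszul resolution, so they pair to zero with any object of proper support. Two sheaves of dimension $\le2$ on a smooth sixfold pair to zero by Riemann--Roch.
\end{proof}

Combining (a) with stability and \eqref{ss}, we get
\begin{equation}\label{amp}
\Ext^k_\X(P_x,P_y)=0\quad\text{unless}\quad
\begin{cases}0\le k\le4,&\text{if }x=y,\\1\le k\le3,&\text{if }x\ne y.\end{cases}
\end{equation}
If $x\ne y$ lie over a point $b\in B^\circ$ then all these groups vanish. Indeed, only $\Ext^1_{X_b}(P_x,P_y)$ can be non-zero, and it has dimension $v^2=0$. The key step is to prove the same on the singular fibre.

\begin{prop}\label{orth}
If $x\ne y$ are points of $M_0$, then $\Ext^*_\X(P_x,P_y)=0$.
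\end{prop}

\begin{proof}
Choose smooth irreducible surfaces $\Sigma,\Sigma'$ mapping to $\M$, projective and generically finite over $B$, whose images are distinct and contain $x$ and $y$ respectively. For example, take general complete intersections through points above $x$ and $y$ in a resolution of $\M$ that is projective over $B$. Passing to a Zariski neighbourhood of $0$, we may assume that both are finite over $B\setminus0$. Let $C_i\subset\Sigma$ and $C'_j\subset\Sigma'$ be the irreducible curves over $0$.

Let $Q$ be the relative $R\Hom$ complex on $\Sigma\times\Sigma'$. It is perfect, with derived fibre $R\Hom_\X(P_s,P_{s'})$ at $(s,s')$. Its support lies in $\Sigma\times_B\Sigma'$. Over a general point of $B$ the images of $\Sigma$ and $\Sigma'$ are disjoint, so $Q$ vanishes there. Hence the support has dimension $\le2$, and each $2$-dimensional component is one of the $C_i\times C'_j$. Write the $2$-dimensional part of the cycle $\sum(-1)^k[\mathcal H^k(Q)]$ as
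\[ \sum_{i,j}m_{ij}\,[C_i\times C'_j]. \]

Let $\Phi_\Sigma$ and $\Phi_{\Sigma'}$ be the Fourier--Mukai functors to $D(\X)$ given by the pullbacks of $P$. By Grothendieck duality and Riemann--Roch, for all $a$ and $b$,
\begin{align*}
\chi_\X\big(\Phi_\Sigma\OO_{C_a},\Phi_{\Sigma'}\OO_{C'_b}\big)
&=\chi\big(Q\otimes(\omega_{C_a}[1]\boxtimes\OO_{C'_b})\big)\\
&=-\sum_{i,j}m_{ij}\,(C_i.C_a)(C'_j.C'_b).
\end{align*}
The left side is zero by Lemma \ref{total}(b). The matrices $(C_i.C_a)$ and $(C'_j.C'_b)$ are negative definite, because the curves are contracted by generically finite proper maps of surfaces. So every $m_{ij}$ is zero.

Suppose that $Q$ is non-zero at a point above $(x,y)$. Nearby points of $\Sigma\times\Sigma'$ also map to pairs of distinct points of $\M$. So by \eqref{amp}, $Q$ is locally a complex of vector bundles in degrees $1,2,3$. Localise at a generic point of its support in this neighbourhood. We obtain a non-exact three-term complex of free modules, with finite length cohomology, over a regular local ring of dimension $\ge2$. By the acyclicity lemma, the dimension is exactly $2$ and only $\mathcal H^3$ is non-zero. So this component of the support is some $C_i\times C'_j$, and $m_{ij}\ne0$. This is a contradiction.
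\end{proof}

\subsection{The Fourier--Mukai functor}
Let $\Phi$ be the functor from complexes on $\M$ to complexes on $\X$ with kernel $P$. The kernel is perfect on $\M\times\X$, with support proper over both factors. So $\Phi$ has a left adjoint $\Psi$, with kernel $P^\vee\otimes\omega_\X[6]$.

We use the following consequence of the intersection theorem \cite[Cor.~5.3]{BKR}, \cite{BI}. Let $y$ be a closed point of an $n$-dimensional variety, and let $Q$ be a bounded complex of coherent sheaves with $\mathcal H^0(Q)\cong\OO_y$. Suppose that $\Hom(Q,\OO_x[k])=0$ unless $x=y$ and $0\le k\le n$. Then the variety is smooth at $y$, and $Q\cong\OO_y$. The statement is \'etale local, so it applies to $\M$.

\begin{prop}\label{equiv}
After shrinking $B$, the space $\M$ is smooth and is flat over $B$. The restriction of $P$ to the central fibre induces an equivalence $\Phi_0\colon D(M_0)\to\A_X$.
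\end{prop}

\begin{proof}
For $y\in M_0$ put $Q=\Psi\Phi\OO_y$, so that $\Hom(Q,\OO_x[k])=\Ext^k_\X(P_y,P_x)$. By \eqref{amp} and Proposition \ref{orth}, this vanishes unless $x=y$ and $0\le k\le4$. The counit $Q\to\OO_y$ induces a bijection on $\Hom(-,\OO_y)$. By Proposition \ref{moduli}(c) it induces an injection on $\Hom(-,\OO_y[1])$. It follows that $\mathcal H^0(Q)\cong\OO_y$. So $\M$ is smooth at $y$, and the counit is an isomorphism on $\OO_y$.

Shrink $B$ so that $\M$ is smooth. The counit is induced by a map of kernels. Its cone is supported on a closed subset of $\M\times_B\M$ that misses the fibre over $0$. After shrinking again the cone is zero, so $\Phi\colon D(\M)\to\A$ is fully faithful.

Suppose that $M_0$ has a $3$-dimensional component $D$. Take a surface $\Sigma\to\M$ as in the proof of Proposition \ref{orth} whose image meets $D$. The pullback of $D$ is a non-zero divisor contracted to $0$, so it has non-zero degree on some $C_a$. Then $\OO_D$ has non-zero Euler pairing with the pushforward of $\OO_{C_a}$. Since $\Phi$ is fully faithful, this contradicts Lemma \ref{total}(b). So $\dim M_0=2$, and after shrinking $\M$ is flat over $B$.

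The adjunction between $\Psi$ and $\Phi$ is linear over $B$, and both families are flat. So it restricts to an adjunction between functors $\Psi_0$ and $\Phi_0$ on the central fibres. These commute with pushforward to the total spaces. Hence they preserve bounded coherent complexes, and $\Psi_0\Phi_0\cong\operatorname{id}$. We obtain a semi-orthogonal decomposition
\[ \A_X=\big\langle\Phi_0D(M_0),\ \A_X\cap\ker\Psi_0\big\rangle. \]
If $E$ lies in the first factor and $E'$ in the second, then $\Ext^*_\X(E',E)=0$ by \eqref{ss}. Lemma \ref{total}(a) gives $\Ext^*_\X(E,E')=0$, and then \eqref{ss} gives $\Ext^*_X(E,E')=0$. So the decomposition is completely orthogonal, and the second factor is zero by \eqref{indec}.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
It remains to show that $S=M_0$ has the stated properties. So far it is a proper algebraic space of pure dimension $2$ and a local complete intersection.

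\medskip
{\bf Singular locus.} A point $s\in S$ is singular if and only if $\OO_s$ is not perfect, that is, if and only if $P_s$ is not perfect. So the closed set
\[ \Gamma=\{(s,p):P_s\text{ is not perfect at }p\}\subset S\times\Sing X \]
surjects onto $\Sing S$. We claim that it injects into $\Sing X$.

Suppose that $(s,p)$ and $(s',p)$ lie in $\Gamma$. Over a local hypersurface ring, two modules of infinite projective dimension have non-zero Ext in arbitrarily high degrees \cite[\S5]{AB}. Applying this to high syzygies, we find that the sheaves $\mathcal E^k=\sExt^k_X(P_s,P_{s'})$ are non-zero for infinitely many $k$. For large $k$ we have $\mathcal E^{k+2}\cong\mathcal E^k(3)$, so eventually they are globally generated and have no higher cohomology. Thus $\Ext^*_X(P_s,P_{s'})\ne0$, and $s=s'$.

It follows that $\dim\Sing S\le\dim\Sing X\le1$. Being Cohen--Macaulay, $S$ is reduced. It is normal if $X$ has isolated singularities.

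\medskip
{\bf Irreducibility.} Let $s,s'$ be smooth points of $S$. The map $\M\to B$ has local sections through them, so the perfect complexes $P_s$ and $P_{s'}$ both specialise to the class $v$. Specialisation is injective on $H^{2k}(X,\Q)$ for $k\ne3$, by the Lefschetz theorem, \eqref{inj} and the irreducibility of $X$. So $\ch_k(P_s)=\ch_k(P_{s'})$ for $k\ne3$. The two classes $\ch_3$ have the same degree on a hyperplane section, and hence on every Weil divisor.

Riemann--Roch now gives $\chi(P_s,E)=\chi(P_{s'},E)$ for all $E\in D(X)$. Take $E=\Phi_0\OO_{S_1}$, where $S_1$ is the component of $S$ through $s$. Then $\chi(\OO_{s'},\OO_{S_1})=\chi(\OO_s,\OO_{S_1})=1$, so $s'\in S_1$. Thus $S$ is integral.

\medskip
{\bf Canonical bundle.} Shrink $B$ so that all fibres of $\M$ are integral. Then every vertical divisor is pulled back from $B$, so $\Pic(\M)/\Pic(B)$ injects into $\Pic(M_b)$ for very general $b$. Since $M_b$ is a K3 surface, $\omega_{\M/B}$ is pulled back from $B$, and $\omega_S\cong\OO_S$. By flatness $\chi(\OO_S)=2$, so $H^1(\OO_S)=0$.

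\medskip
{\bf Polarisation.} For very general $b$ the lattice $\Knum(\A_{X_b})$ has rank $3$, so $\Pic(M_b)\cong\Z$. Consider the line bundle $\ell=\det R\Hom(\tilde u,P)$ on $\M$. Mukai's isometry $v^\perp/v\cong H^2(M_b,\Z)$ gives $\ell^2=u^2=d$ on $M_b$, and hence on $S$. Modulo $\Pic(B)$, every line bundle on $\M$ is a rational multiple of $\ell$.

The points of $S$ parametrise distinct $\sigma$-stable objects of $\F$. The positivity lemma of Bayer and Macr\`i (\cite[Thm.~1.1]{BM}, and \cite[Thm.~21.25]{BLMNPS} for semi-orthogonal components) therefore provides a real combination of determinant line bundles on $\M$ with positive degree on every curve in $S$. So, after replacing $u$ by $-u$ if necessary, $\ell$ has positive degree on every curve in $S$. As $S$ is integral and $\ell^2=d>0$, the Nakai--Moishezon criterion for algebraic spaces \cite[Thm.~3.11]{Ko} shows that $\ell|_S$ is ample. In particular $S$ is projective. This proves $(3)\Rightarrow(1)$ and the remaining assertions of the theorem. \qed

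\subsection{Outlook}\label{outlook}
One would like Theorem \ref{MAIN} to hold for every reduced cubic. The implications $(1)\Rightarrow(2)\Rightarrow(3)$, Theorem \ref{LOCUS} and Proposition \ref{induce} hold in that generality. What we have not proved is $(3)\Rightarrow(1)$ when $X$ is not $\Q$-factorial, as for a general determinantal cubic, or when $\dim\Sing X\ge2$.

The main obstacle is Proposition \ref{orth}. A Weil divisor on $X$ is a cycle of middle dimension in the sixfold $\X$. If it is not $\Q$-Cartier it can have non-zero self-intersection there, and Lemma \ref{total}(b) fails. If $X$ is singular along a surface, then a smooth total space requires a base of dimension at least $3$. The complex $Q$ is then longer, and its cohomology sheaves can cancel in the cycle that we computed.

\end{document}
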